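\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Sharp convergence to $p_3=1/2$ in percolation on semi-infinite strips}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the probability $p_3$ that a critical percolation cluster touches all three sides of a semi-infinite strip of height $H$. For bond percolation on the square lattice we derive an exact identity for $p_3$, from which $p_3=1/2+(\sqrt3/8)(1+4/\pi)H^{-1}+o(H^{-1})$. The identity also refutes the conjecture that $p_3=1/2$ in finite systems on every self-matching lattice. We then prove the optimal bound $p_3=1/2+O(H^{-1})$, in strips and triangles of any orientation, for all periodic isoradial lattices and, on average over the position of the system, for Penrose tilings. These models are in general not self-dual. We show that each can nevertheless be coupled to its dual so that no large cluster moves by more than a fixed distance.
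\end{abstract}

\maketitle

Planar percolation owes many of its exact results to duality: the only obstacle that can stop a cluster of open bonds is a cluster on the dual lattice. On a few lattices the two kinds of clusters play identical roles. On most they do not, yet at the percolation threshold the difference is believed to fade as the system grows. The rate at which it fades governs the extrapolation of numerical data.

Much is now known about the limit itself. Cardy's crossing formula \cite{Cardy1992} and the convergence of interfaces to SLE$_6$ were proved for site percolation on the triangular lattice \cite{Smirnov2001,Camia2007} and, recently, for bond percolation on the square lattice \cite{OpenAI2026}. Grimmett and Manolescu \cite{GM2014} established criticality for a large family of bond models on isoradial lattices. Building on \cite{DKKMO}, Hansen and Manolescu \cite{HM2026} showed that its periodic members share one large-scale geometry, up to an error that decays with an unspecified power of the scale. They left the aperiodic case open.

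A simple measure of the asymmetry between a model and its dual is the probability $p_3$ that a cluster touches the three sides of a semi-infinite strip of height $H$. Pruessner and Moloney \cite{Pruessner2003} observed numerically that it is close to $1/2$ for both site and bond percolation on the square lattice. Koza \cite{Koza2019} showed that $p_3=1/2$ for sites on the triangular lattice and fitted $p_3\approx1/2+0.3035(2)/H$ for sites on the square lattice. He conjectured that $1/2$ is the limit on every planar lattice and the exact value on every self-matching one, and later considered triangular systems as well \cite{Koza2022}. The theorems quoted above yield the limit on periodic isoradial lattices, but they leave three questions open. Is the correction really of order $1/H$, even without self-duality? Can its amplitude be calculated? Does it vanish on self-matching lattices?

We first show that for critical bond percolation on a square-lattice strip with $H$ rows and free boundaries
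\begin{equation}\label{eq:main}
p_3(H)=\frac12+\frac{\sqrt3}{8}\Bigl(1+\frac4\pi\Bigr)\frac1H+o\Bigl(\frac1H\Bigr),
\end{equation}
the amplitude being $0.49217\ldots$, and we exhibit a self-matching lattice with $p_3<1/2$. We then prove that
\begin{equation}\label{eq:periodic}
|p_3-1/2|\le C/H
\end{equation}
on every periodic isoradial lattice. This covers bond percolation on the triangular and honeycomb lattices, and extends to site percolation on the kagome lattice. For aperiodic lattices we obtain the averaged bound (\ref{eq:average}) below. Conformal invariance is used only to evaluate the amplitude in (\ref{eq:main}). We do not settle the conjecture for site percolation on the square lattice.

All models considered have the box-crossing property: a large rectangle of fixed aspect ratio, in any position, is crossed lengthwise by an open path, and by a dual one, with probability bounded away from zero. We use its standard consequences \cite{Grimmett1999,AB1999,Werner2009}. Clusters are finite. The probability that one runs a distance $L$ inside a strip of height $H$ is exponentially small in $L/H$. A cluster crosses a large annulus with radii $r$ and $R\ge2r$ with probability at most $C(r/R)^\kappa$, for some $\kappa>0$. By the van den Berg--Kesten inequality, the same bound holds for the mean number of interface arcs crossing the annulus, and this number has a uniformly exponential tail. Constants $C$ depend only on the lattice and on the shape of the system.

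We start with the square lattice at $p=1/2$. Center a square pixel of side $1/2$ at each point of $\frac12\mathbb Z^2$. Pixels at lattice sites are black and those at face centers are white. A pixel at the midpoint of a bond is black if the bond is open and white otherwise. At every pixel corner a site and a face center are diagonally opposite, so the lines separating the colors form disjoint simple loops, the \emph{interfaces}.

Each interface segment runs between an integer and a half-integer row (or column) of pixels, and \emph{its black side is always the integer one}. Indeed, of the two pixels it separates, either the one in the integer row is a site or the other is a face center.

For $a,b,c\in\frac12\mathbb Z$ with $b<c$, let $\Omega(a,b,c)=\{x\le a,\ b\le y\le c\}$, and call its sides the end, the bottom, and the top. The boundary cuts the interfaces that meet it into arcs. Choose two sides. The arcs joining them are nested, starting from their common corner or from $x=-\infty$. Consider the monochromatic region just beyond the last of these arcs, or the region at the corner if there is none. It touches the third side too, since only one more such arc could cut it off. No other region touches all three sides, because an arc separating two regions leaves some side entirely to one of them. We call this region the \emph{winner}. Let $P(a,b,c)$ be the probability that it is black, so that $p_3(H)=P(0,0,W)$ with $W=H-1\ge1$.

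Now move the third side outward by $1/2$. The old arcs joining the two chosen sides survive. A new one must contain a segment on the middle line of the added layer, and it goes no farther. There is at most one new arc, since the outer of two nested arcs would have to pass between that segment of the inner one and the moved side. Hence the winner changes color exactly when a new arc appears. By the rule above, the change is from black to white if the side started at an integer position, and from white to black otherwise. The corresponding change of $P$ is, up to this sign, the mean number of new arcs.

Translation by $(\frac12,\frac12)$ exchanges the colors and preserves the law, so $P(\frac12,\frac12,W+\frac12)=1-p_3$. Moving one side at a time gives
\begin{align}
2p_3-1={}&\bigl[P(0,0,W)-P(0,0,W+\tfrac12)\bigr]\nonumber\\
+{}&\bigl[P(0,0,W+\tfrac12)-P(0,\tfrac12,W+\tfrac12)\bigr]\nonumber\\
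+{}&\bigl[P(0,\tfrac12,W+\tfrac12)-P(\tfrac12,\tfrac12,W+\tfrac12)\bigr].
\label{eq:telescope}
\end{align}
Each bracket is a mean number of new arcs, taken with a plus sign.

The third bracket counts the arcs that cross an infinite strip of width $W$ and have their rightmost point at $x=1/4$. Moving the end on to $x=1$ restores the value of $P$, so on average equally many have it at $x=3/4$. The bracket is therefore half the number of crossing arcs per unit length. Since these arcs separate alternating black and white spanning regions, it equals $\rho(W)$, the mean number of spanning clusters per unit length of a strip of width $W$.

For the other two brackets, let $n(b,c)$ be the mean number of arcs joining the end to the bottom of $\Omega(0,b,c)$, and put
\begin{equation}
S(u)=n(0,u)+n(\tfrac12,u+\tfrac12).
\end{equation}
The first bracket is $n(0,W+\frac12)-n(0,W)$. After the reflection $y\mapsto W+1-y$, the second is $n(\frac12,W+1)-n(\frac12,W+\frac12)$. Their sum is $S(W+\frac12)-S(W)$.

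To evaluate $S$, call an interface arc of the half-plane $x\le0$ a \emph{chord}. Let $\nu(d)$ be the mean number of chords of vertical extent $d\in\frac12\mathbb N$ per unit length of the line $x=0$. Summed over $b=0$ and $b=\frac12$, the mean number of chord endpoints on the end of $\Omega(0,b,b+u)$ is $4u\sum_d\nu(d)$. A chord of extent $d<u$ fits inside $\Omega(0,b,b+u)$ for exactly $2(u-d)$ values of $b\in\frac12\mathbb Z$. Such chords thus account for $4\sum_{d<u}(u-d)\nu(d)$ of the endpoints. The remaining endpoints start arcs that lead to the top or to the bottom, in equal mean numbers by reflection symmetry. Consequently
\begin{equation}
S(u)=2\sum_d\min(u,d)\,\nu(d),
\end{equation}
and
\begin{equation}\label{eq:mu}
S(u+\tfrac12)-S(u)=\mu(u)\equiv\sum_{d>u}\nu(d).
\end{equation}
Equation (\ref{eq:telescope}) becomes the exact identity
\begin{equation}\label{eq:identity}
2p_3(H)-1=\rho(H-1)+\mu(H-1).
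\end{equation}

Both terms are positive, so $p_3(H)>1/2$ for every $H$. Box crossing gives $\rho(W)\ge1/(CW)$, so the order in (\ref{eq:periodic}) cannot be improved. For $H=2$ all three quantities can be obtained separately by summing geometric series. They are $p_3=16/21$, $\rho(1)=5/21$, and $\mu(1)=2/7$, in agreement with (\ref{eq:identity}).

The asymptotics of $\rho$ and $\mu$ follow from one formula. Let $I$ and $J$ be disjoint closed boundary arcs of a rectangle, and let $\phi$ map the rectangle conformally onto a half-plane. As the mesh tends to zero, the mean number of interface arcs joining $I$ to $J$ tends to
\begin{equation}\label{eq:HS}
\frac{\sqrt3}{2\pi}\int_{\phi(I)}\int_{\phi(J)}\frac{d\xi\,d\xi'}{(\xi-\xi')^2}.
\end{equation}
This goes back to Cardy \cite{Cardy2000} and was proved for site percolation on the triangular lattice by Hongler and Smirnov \cite[Theorem 1 and Corollary 2]{HS2011}.

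To carry it over to the square lattice, surround the rectangle by a frame that is black along an arc containing $I$ and white along the complementary arc, which contains $J$. The interfaces joining $I$ to $J$ are the passages of the exploration path between $I$ and $J$ that do not touch the boundary on the way. On both lattices this path converges, as a curve, to chordal SLE$_6$ in every Jordan domain \cite{Camia2007,OpenAI2026}.

The number of passages is stable in this limit, by the usual argument \cite{Camia2007}. A path that nearly touches the boundary and leaves without touching it produces three arms in a half-plane. On both lattices this has vanishing probability, by box crossing and translation invariance \cite{Werner2009}. A visit near a corner or near an endpoint of $I$ or $J$ is excluded by the annulus bound. The number of passages therefore has the same limit law on the two lattices, and its exponential tail makes the means converge. Thus (\ref{eq:HS}) holds on the square lattice. It also holds in infinite and semi-infinite strips, when $I$ and $J$ do not both extend to infinity, because truncating the strip costs an exponentially small error.

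In an infinite strip take $\phi(z)=e^{\pi z/W}$, with $I$ a segment of length $W$ on the bottom and $J$ the whole top. The integral equals $\pi$, which gives the known density
\begin{equation}\label{eq:rho}
\rho(W)\sim\frac{\sqrt3}{4W}.
\end{equation}

Next fix $\lambda>1$ and consider $n(b,b+\lambda u)-n(b,b+u)$, rounding $\lambda u$ to a half-integer. It counts the arcs from the end to the bottom of the wider strip that rise above height $b+u$. Those that land within $\varepsilon u$ of the corner contribute at most $C\varepsilon^\kappa$. For the others we use (\ref{eq:HS}), with $J$ the end and $I$ the rest of the bottom. In a semi-infinite strip of width $V$ the map is $\cosh(\pi z/V)$ and the integral is $2\ln\coth(\pi\varepsilon u/2V)$. Subtracting the values for $V=\lambda u$ and $V=u$, and letting first $u\to\infty$ and then $\varepsilon\to0$, we find that the difference tends to $(\sqrt3/\pi)\ln\lambda$ for either $b$. Hence
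\begin{equation}
S(\lambda u)-S(u)\to\frac{2\sqrt3}{\pi}\ln\lambda .
\end{equation}
The function $\mu$ is nonincreasing, so by (\ref{eq:mu}) the left-hand side lies between $2(\lambda-1)u\,\mu(\lambda u)$ and $2(\lambda-1)u\,\mu(u)$. Letting $\lambda\downarrow1$ gives
\begin{equation}\label{eq:muasym}
\mu(u)\sim\frac{\sqrt3}{\pi u}.
\end{equation}
Equations (\ref{eq:identity}), (\ref{eq:rho}), and (\ref{eq:muasym}) prove (\ref{eq:main}).

The identity also answers the question about self-matching lattices. Place a site at the midpoint of each bond of the square lattice, and join two sites if their bonds meet. This covering lattice is self-matching, with site threshold $1/2$ \cite{Sykes1964}. Restrict it to $\Omega(\frac12,\frac12,W+\frac12)$. A cluster has sites in both outer rows and in the last column exactly when the winner is black, which has probability
\begin{equation}
1-p_3=\tfrac12-\tfrac12\bigl[\rho(W)+\mu(W)\bigr]<\tfrac12 .
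\end{equation}
Choosing the last column at random, as in \cite{Koza2019}, does not restore the value $1/2$. For the other type of column the probability is at most $P(0,\frac12,W+\frac12)=\frac12+\frac12[\rho(W)-\mu(W)]$, so the average is at most $\frac12-\frac12\mu(W)$. The conjectured equality fails for every $W\ge1$.

We now turn to lattices that have no symmetry between the colors. Take an edge-to-edge tiling of the plane by rhombi of unit side, with angles bounded away from zero, and color its vertices alternately black and white. In each rhombus draw, independently, one of the two diagonals. The diagonal joining the corners of angle $\alpha$ is chosen with probability
\begin{equation}\label{eq:weights}
p(\alpha)=\frac{\sin(\alpha/3)}{\sin(\alpha/3)+\sin[(\pi-\alpha)/3]} .
\end{equation}
The black diagonals are the open bonds of an \emph{isoradial} lattice and the white ones those of its dual. The angles $\pi/2$, $\pi/3$, and $2\pi/3$ give the thresholds of the square, triangular, and honeycomb lattices. We assume the box-crossing property, which is proved in \cite{GM2014} for a class containing all periodic tilings and the rhombic Penrose tilings.

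Let $\Omega$ be a triangle or a semi-infinite strip of any fixed shape and orientation, dilated by a factor $H\ge2$. We regard bonds as line segments. Then $p_3(\Omega)$ is the probability of the event $E$ that the black set, intersected with $\Omega$, has a component touching the three sides. Besides (\ref{eq:periodic}), which holds for every position of $\Omega$, we shall prove that for any square $Z$ of side $\ell\in[1,H]$
\begin{equation}\label{eq:average}
\frac1{\ell^2}\int_Z\bigl|p_3(\Omega+z)-\tfrac12\bigr|\,d^2z\le\frac{C\,\Lambda}{\ell}.
\end{equation}
Here $\Lambda=1$ if edges of some one direction occur in every disk of some fixed radius, as they do in Penrose tilings. For all other tilings $\Lambda=\ln H$.

The main step is a substitute for the translation by $(\frac12,\frac12)$. Fix a unit vector $e$ and call its direction ``up.'' A rhombus with vertical sides is \emph{upright}, and any other is \emph{regular}. A regular rhombus has a leftmost vertex $\mathsf l$, a rightmost vertex $\mathsf r$, a lower vertex $\mathsf b$, and an upper vertex $\mathsf t$. Every vertex is the $\mathsf b$ of exactly one regular rhombus, unless a vertical edge rises from it. The \emph{run} of a vertex is the path obtained by stepping repeatedly from $\mathsf b$ to $\mathsf t$, for as long as there is such a rhombus and its diagonal $\mathsf{bt}$ is drawn. We claim the following.

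\emph{For any disk $D$ and integer $k\ge0$, two configurations $\omega$ and $\omega'$, each with the law (\ref{eq:weights}), can be coupled with this property. If no run of $\omega$ starting in $D$ has more than $k$ steps, then every connected monochromatic set of vertices $K\subset D$ of $\omega$, of diameter greater than $4k+4$, lies within Hausdorff distance $2k+5$ of a connected set of the opposite color in $\omega'$.}

To construct the coupling we slide rows of rhombi through the tiling, a technique developed by Baxter \cite{Baxter1978}, Kenyon \cite{Kenyon2004}, and Grimmett and Manolescu \cite{GM2014}. The idea that a movable line can separate a model from its dual is familiar from duality defects \cite{Aasen2016}. What we need in addition is control of how far the clusters are dragged.

Let $v'$ be a copy of the vertex $v$, placed at $v-e$ and given the opposite color. If a vertical edge descends from $v$, we identify $v'$ with its lower end. Otherwise $v'$ is a new vertex. For a rhombus $X$ let $X'$ be its translate with primed vertices, and for a nonvertical edge $f=uv$ let $Q_f$ be the rhombus $uvv'u'$.

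A regular rhombus $X$, together with $Q_{\mathsf{lb}}$ and $Q_{\mathsf{br}}$, tiles the hexagon $\mathsf{t\,l\,l'\,b'\,r'\,r}$ with inner vertex $\mathsf b$. The same hexagon is tiled by $X'$, $Q_{\mathsf{lt}}$, and $Q_{\mathsf{tr}}$, with inner vertex $\mathsf t'$. The star-triangle identity \cite{Kenyon2004,GM2014} states that under (\ref{eq:weights}) the two tilings give the same law to the connections among the six outer vertices. A \emph{flip} of $X$ replaces the first three tiles by the second three. It draws their diagonals from (\ref{eq:weights}), conditioned on these connections being unchanged. After a flip the diagonals of all current tiles are still independent, with the law (\ref{eq:weights}).

Let $F$ consist of the rhombi that come within $2k+10$ of $D$. We flip all regular rhombi of $F$, each after its lower neighbors. Such an order exists. Otherwise some simple closed chain of rhombi would cross edges only from below to above, and the crossed edges would have either all their left ends or all their right ends inside the chain. This is impossible, because the leftmost enclosed vertex has an edge going left and the rightmost one has an edge going right.

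The tile $Q_f$ on a lower edge $f$ of $X$ is available when needed. If the neighbor below $f$ is regular, its flip has produced $Q_f$. If that neighbor is upright, it is $Q_f$. If it is not in $F$, we supply $Q_f$ at the start, with an independent diagonal. At the end $X'$ is present for every $X\in F$; for an upright $X$ with lower edge $f$ it is $Q_f$. We define $\omega'$ by giving $X$ the diagonal of $X'$ and sampling the rhombi outside $F$ independently. Since (\ref{eq:weights}) does not refer to colors, $\omega'$ has the same law as $\omega$.

We follow $K$ through the flips, updating it by two rules:
\begin{enumerate}
\item[(i)] If $\mathsf b$ is in the set, replace it by those of $\mathsf t,\mathsf l',\mathsf r'$ to which it was joined before the flip.
\item[(ii)] If $\mathsf l$ or $\mathsf r$ is in the set and is joined to $\mathsf t'$ after the flip, add $\mathsf t'$.
\end{enumerate}
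The set stays connected. Suppose first that it has the color of $\mathsf b$. The old diagonals of that color in the hexagon all end at $\mathsf b$. No other current tile contains $\mathsf b$, because the other rhombi around it precede $X$ and have been used up. The vertices substituted for $\mathsf b$ form one connected class of outer vertices, and they still do after the flip. Suppose next that the set has the other color. The old diagonals of that color are among $\mathsf{lr}$, $\mathsf{lb'}$, and $\mathsf{rb'}$, and each contains $\mathsf l$ or $\mathsf r$. If both ends of such a diagonal are in the set, rule (ii) reconnects them through $\mathsf t'$.

The set also stays in place. Let $\hat K$ be the union of the runs of $\omega$ starting in $K$. A vertex that serves as $\mathsf b$ is never a primed vertex, so it can enter the set only from $K$ or as a $\mathsf t$ in rule (i). The diagonal of $X$ is untouched until $X$ is flipped. By induction, therefore, every $\mathsf b$ and $\mathsf t$ in rule (i) belongs to $\hat K$, and the added $\mathsf l'$ and $\mathsf r'$ are within distance 2 of $\hat K$. The vertex $\mathsf t'$ is always a new one, so it never serves as $\mathsf l$ or $\mathsf r$, and rule (ii) cannot be applied to its own output. Thus the set remains within distance 4 of $\hat K$, and within $2k+4$ of $K$.

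Conversely, a removed vertex is replaced either by the next vertex of its run or by a primed vertex, which is never removed. A replacement exists unless the whole set is the single vertex $\mathsf b$, and the assumption on the diameter excludes this. So the set always comes within $2k+2$ of every vertex of $K$. At the end it consists of primed vertices and is connected through tiles $X'$, as the unused tiles $Q_f$ lie at the border of $F$. Removing the primes shifts the set by $e$ and reverses its color. This proves the claim.

Runs are short. On any tiling each further step has probability bounded away from 1, so the length of a run has an exponential tail. If vertical edges occur in every disk of some fixed radius, the length is bounded deterministically. In that case the upright rhombi form rows that divide the plane into bands, and no run can cross a row. Every vertex of a band is within $m$ edges of one of the band's two borders, for some fixed $m$. Let $g$ be the function on vertices that increases by 1 along each nonvertical edge, from left to right, and is constant along vertical edges. It is well defined because its increments around every rhombus sum to zero. It is constant on a run, since $g(\mathsf t)=g(\mathsf b)$, and it takes each value once on each border. A run thus stays within $m$ edges of at most $2(2m+1)$ border vertices. Its vertices are distinct, because $\mathsf t$ is higher than $\mathsf b$, and degrees are bounded, so its length is bounded too. For a periodic or Penrose tiling we may take $e$ along any edge.

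It remains to show that a small displacement rarely affects $E$. Write $\Omega=\{z:\mathbf n_i\cdot z\le h_i,\ i=1,2,3\}$ with unit normals $\mathbf n_i$. For a bounded set $K$ put $h_i(K)=\sup_{z\in K}\mathbf n_i\cdot z$. Say that a color \emph{wins within $w$} if it has a connected set of vertices $K$ with $|h_i(K)-h_i|\le w$ for all three $i$. If both colors do, we speak of a \emph{$w$-tie}.

If $E$ occurs, black wins within 2, because bonds are shorter than 2. If $E$ fails, the complement of the black set in $\Omega$ has a component touching the three sides. This is the theorem that the game of Y has no draws \cite{Hayward2006}, applied to a fine triangulation of $\Omega$. (A strip is first truncated beyond the reach of the clusters at its end.) This component passes between faces of the black lattice only through closed bonds, and each face lies within distance 1 of its white vertex. So white wins within 2.

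Apply the coupling with $w=2k+7$ and $H$ large. Let $\delta$ be the probability that a run starting in $D$ is too long, or that a cluster coming near a given bounded side of $\Omega$ leaves $D$. Outside this event, if $E$ occurs in $\omega$ then white wins within $w$ in $\omega'$. Hence either $E$ fails in $\omega'$ or $\omega'$ has a $w$-tie. The same holds with the colors exchanged, and so
\begin{equation}\label{eq:tie}
|2p_3(\Omega)-1|\le\Pr(w\text{-tie})+\delta .
\end{equation}
If runs are bounded, we keep $k$ fixed and make $\delta$ arbitrarily small by enlarging $D$. In general we take the radius of $D$ to be a high power of $H$ and $k=C\ln H$, which gives $\delta\le1/H$. In both cases $w\le C\Lambda$.

We bound the probability of a tie by a variant of the counting argument for half-plane arm events \cite{Werner2009}. The interfaces are now the disjoint loops that cross the edges of the tiling and avoid the drawn diagonals. In a $w$-tie the two winning sets lie in the open convex region $U$ obtained by moving each side of $\Omega$ outward by $w+1$. A path between them in $U$ crosses interfaces an odd number of times. Some connected piece $\gamma$ of an interface in $U$ is crossed an odd number of times, and it separates the two sets. For each $i$, the part of $U$ with $\mathbf n_i\cdot z\ge h_i-w$ is convex and meets both sets, so it meets $\gamma$. A $w$-tie for $\Omega+z$ therefore requires an interface arc with
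\begin{equation}\label{eq:arc}
|h_i(\gamma)-h_i-\mathbf n_i\cdot z|\le w+1,\qquad i=1,2,3 .
\end{equation}

For $z\in Z$, such an arc has diameter at least $H/C$ and meets a fixed disk of radius $CH$. It must then cross one of a bounded number of fixed annuli whose radii are proportional to $H$. Mark one point on every interface crossing of each of these annuli. The mean number of marks is bounded, and every arc satisfying (\ref{eq:arc}) contains a mark.

Fix a mark. Let $h_i^+(s)$ and $h_i^-(s)$ be the values of $h_i$ for the arcs of length $s$ that leave it in the two directions along its loop. These functions are nondecreasing. For an arc through the mark,
\begin{equation}
h_i(\gamma)=\max\bigl[h_i^+(s_+),h_i^-(s_-)\bigr]
\end{equation}
with some $s_+$ and $s_-$. Two of the three maxima, say those with indices $i$ and $j$, are attained on the same branch, say $+$.

If $\mathbf n_i$ and $\mathbf n_j$ are not parallel, (\ref{eq:arc}) places $z$ within $Cw$ of a curve that is monotone in the coordinates $\mathbf n_i\cdot z$ and $\mathbf n_j\cdot z$. Otherwise $\mathbf n_j=-\mathbf n_i$, and adding the two conditions fixes $h_i^++h_j^+$ to within $2(w+1)$. By monotonicity $h_i^+$ then lies in an interval of length $4(w+1)$, and $z$ lies in a straight band of width $6(w+1)$. In either case these $z$ cover an area at most $Cw\ell$ of $Z$. Summing over the three pairs of indices, the two branches, and the marks gives
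\begin{equation}\label{eq:tiebound}
\frac1{\ell^2}\int_Z\Pr(w\text{-tie for }\Omega+z)\,d^2z\le\frac{Cw}{\ell}.
\end{equation}
Together with (\ref{eq:tie}), this proves (\ref{eq:average}).

On a periodic tiling every $z$ is within a fixed distance $r$ of a period. A $w$-tie for $\Omega$ is then no more likely than a $(w+r)$-tie for $\Omega+z$, whatever $z$ is. Taking $\ell=H$ in (\ref{eq:tiebound}) proves (\ref{eq:periodic}).

The proof used only that $E$ makes black win, and its failure makes white win, within a bounded distance. This is also true for site percolation on the kagome lattice, which is not self-matching. Its sites are the midpoints of the honeycomb bonds, and its black set consists of the occupied sites and the segments between occupied neighbors. A path avoiding this set can pass from one hexagonal face to the next only if their centers are joined by one or two white bonds. Hence (\ref{eq:periodic}) holds for this model as well.

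We close with a comparison that is heuristic. The derivation of (\ref{eq:main}) shows that the $1/H$ term arises because the two colors see boundaries half a lattice spacing apart. Ziff \cite{Ziff1996} used an effective boundary shift to describe the crossing probability of an $L\times L$ square, $1/2+b_0/L$. If the same mechanism acts in site percolation, the ratio of the two amplitudes should be the same for sites as for bonds. For bonds the slope of Cardy's formula suggests $b_0\approx0.5202$, so the ratio is $0.946$. The published site value $b_0\approx0.32$ \cite{Ziff1992,ZiffNewman2002} then predicts an amplitude of about $0.303$ for $p_3$, close to the $0.3035(2)$ measured in \cite{Koza2019}.

In summary, on the square lattice the deviation of $p_3$ from $1/2$ in bond percolation is given exactly by the densities of spanning clusters and of long boundary chords. This fixes its leading amplitude and shows that a lattice can be self-matching without having $p_3=1/2$. On all periodic isoradial lattices the deviation is at most of order $1/H$, and on Penrose tilings the same holds on average, because these models are self-dual up to a bounded displacement. The coupling rests on the star-triangle identity. No such identity is known for site percolation on the square lattice, where even the convergence of $p_3$ to $1/2$ remains unproved.

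\end{document}
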